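\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assmpt}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\WD}{\mathbf{WD}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\bmd}{\bm{\delta}}

\title{A short dual proof of moment inequalities\\
for weakly dependent random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Burkholder and Azuma--Hoeffding type inequalities of
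Blanchard, Carpentier and Zadorozhnyi for random fields on $\Z^d$ under a projective
dependence condition. The proof bounds, by one induction, the number of sites at which
the field can be correlated with a given test variable. It needs no martingale
approximation of the sum and no decomposition of the domain into cells and frames.
It also gives smaller constants under a weaker condition on the scale parameters.
At the critical polynomial rate of dependence, the factor $(\log N)^{d/2+1}$ becomes
$\log N$, which is optimal for finite moments.
\end{abstract}

\section{Introduction}

Consider an integrable real random field $(X_t)_{t\in\Z^d}$, and for a finite set
$\cD\subset\Z^d$ write $S_\cD:=\sum_{t\in\cD}(X_t-\E X_t)$.
\citet{BCZ} bounded the moments and the sub-Gaussian norm of this sum over a rectangle
under the following condition, where $p\in[2,\infty]$.

\begin{assmpt}[$\WD(p)$]
For $t\in\Z^d$ and an integer $r\geq0$, let
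\[
\cM_{t,r}:=\sigma\bigl(X_u:\ u\in\Z^d,\ \max_i(t_i-u_i)\geq r\bigr).
\]
There are a constant $M_p$ and a nonincreasing function $\varphi_p\geq 0$ with
$\varphi_p(0)=1$ such that
\begin{equation}\label{eq:wd}
\bigl\|\E[X_t\mid\cM_{t,r}]-\E X_t\bigr\|_p\leq M_p\,\varphi_p(r)
\qquad\text{for all } t\in\Z^d,\ r\geq0 .
\end{equation}
\end{assmpt}

\begin{remark}
For $r=0$, condition \eqref{eq:wd} reads $\|X_t-\E X_t\|_p\leq M_p$. The arXiv version
of \citet{BCZ} displays the condition for $r>0$, but its proof also uses $r=0$, to
bound the increments at scale $0$. This case has to be part of the hypothesis, since
an i.i.d.\ field satisfies all the others with $M_p=0$.
\end{remark}

In dimension one, inequalities of this kind go back to \citet{PU} and \citet{PUW}, who
split the sum into martingales living on dyadic scales. The proof of \citet{BCZ}, the
only earlier one we know for their theorem, carries that scheme over to $\Z^d$. It
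requires a total order adapted to all dyadic cells at once, and a separate treatment
of the sites lying near the boundary of some cell.

We estimate the sum by duality instead. Let $p<\infty$ and let $q$ be its conjugate
exponent. We show that a variable $Z$ whose covariance with $X_u$ is large at many
sites $u$ must have a large $L^q$ norm. This is proved by induction on the set of such
sites, looking only at the surroundings of a site with largest coordinate sum. The
one analytic ingredient is a known convexity inequality in $L^q$, whose short proof
we include. Neither stationarity nor commutation of filtrations is assumed.

Section~\ref{sec:main} states the theorem and derives rates on cubes.
Section~\ref{sec:disc} compares the argument with earlier ones and records where its
ideas come from. Section~\ref{sec:proof} contains the complete proof and does not
depend on Section~\ref{sec:disc}.

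\section{Main results}\label{sec:main}

We write $[k]:=\{1,\dots,k\}$ and $\cC_k:=[2^k]^d$, and $|A|$ is the cardinality of
$A$. For a centered variable $Y$, the sub-Gaussian norm $\|Y\|_{\SG}$ is the infimum
of the $c\geq0$ such that $\E e^{\theta Y}\leq e^{\theta^2c^2/2}$ for every real
$\theta$.

\begin{theorem}\label{thm:main}
Let $\cR=\prod_{i=1}^d[N_i]$ and $m:=\max_i\lfloor\log_2N_i\rfloor$. Let
$\bmd=(\delta_k)_{k\geq0}$ be a nondecreasing sequence of integers with $\delta_0=0$
and
\begin{equation}\label{eq:delta}
d\,\delta_k<2^k\qquad\text{for }1\leq k\leq m .
\end{equation}
Suppose that $\WD(p)$ holds for some $p\in[2,\infty]$, and put
\[
\Psi_p(\bmd,\cR):=2M_p\sqrt{|\cR|}\,
\Bigl(2+\sum_{k=1}^{m+1}\varphi_p(\delta_{k-1}+1)\sqrt{|\cC_k\cap\cR|}\Bigr).
\]
\begin{itemize}
\item If $p<\infty$, then $\|S_\cR\|_p\leq\sqrt{p-1}\;\Psi_p(\bmd,\cR)$.
\item If $p=\infty$, then $\|S_\cR\|_{\SG}\leq2\,\Psi_\infty(\bmd,\cR)$.
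\end{itemize}
\end{theorem}

This contains Theorem~1 of \citet{BCZ}. That theorem has the same $\Psi_p$, with the
constants $4\sqrt p$ and $10$ in place of $\sqrt{p-1}$ and $2$. It assumes
$\sum_{k=1}^m\delta_k2^{-k}\leq1/(4d^2)$, which implies \eqref{eq:delta}.

Since \eqref{eq:delta} constrains each scale separately, the best choice of $\bmd$ is
simply the largest one. On cubes it gives the following rates.

\begin{corollary}\label{cor:rates}
Let $\cD_n=[n]^d$ with $n\geq2$, and $N=n^d$. Suppose that $\WD(p)$ holds with
$\varphi_p(r)\leq cr^{-\alpha}$ for $r\geq1$, where $c\geq1$ and $\alpha>0$. Put
\[
\rho_N:=N^{-\min(1/2,\,\alpha/d)}\quad\text{if }\alpha\neq d/2,
\qquad
\rho_N:=N^{-1/2}\log N\quad\text{if }\alpha=d/2 .
\]
Then, for a constant $C$ depending only on $d$ and $\alpha$,
\[
\|N^{-1}S_{\cD_n}\|_p\leq cC\sqrt p\,M_p\,\rho_N\quad(p<\infty),
\qquad
\|N^{-1}S_{\cD_n}\|_{\SG}\leq cC M_\infty\,\rho_N\quad(p=\infty).
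\]
\end{corollary}

\begin{proof}
The sequence $\delta_k=\lceil2^k/d\rceil-1$ is admissible and satisfies
$\delta_k+1\geq2^k/d$. Therefore
\[
\Psi_p(\bmd,\cD_n)\leq2M_p\sqrt N\,
\Bigl(2+c\,d^{\alpha}2^{d/2}\sum_{k=0}^m2^{k(d/2-\alpha)}\Bigr).
\]
The last sum is $O(1)$ if $\alpha>d/2$, equals $m+1$ if $\alpha=d/2$, and is
$O(n^{d/2-\alpha})$ if $\alpha<d/2$.
\end{proof}

At $\alpha=d/2$, Corollary~2 of \citet{BCZ} has $(\log N)^{d/2+1}$ in place of
$\log N$.

\begin{remark}[Optimality for $p<\infty$]
A standard Gaussian linear field attains these rates. Let $(\varepsilon_v)_{v\in\Z^d}$
be i.i.d.\ standard normal, and set
\[
X_t=\sum_{j\in\{0,1,\dots\}^d}a_j\varepsilon_{t-j},
\qquad a_j=(1+\|j\|_\infty)^{-d/2-\alpha}.
\]
Then $\cM_{t,r}\subseteq\sigma(\varepsilon_v:\max_i(t_i-v_i)\geq r)$. The conditional
expectation of $X_t$ given the larger $\sigma$-algebra is centered normal with
variance $\sum_{\|j\|_\infty\geq r}a_j^2=O((1+r)^{-2\alpha})$. So $\WD(p)$ holds for
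every finite $p$ with $\varphi_p(r)=(1+r)^{-\alpha}$. For
$v\in[\lceil n/2\rceil]^d$, the coefficient of $\varepsilon_v$ in $S_{\cD_n}$ is at
least $\sum_{\|j\|_\infty\leq n/2}a_j$. Hence
\[
\|S_{\cD_n}\|_p\geq\|S_{\cD_n}\|_2
\geq(n/2)^{d/2}\sum_{0\leq\ell\leq n/2}(1+\ell)^{d/2-\alpha-1},
\]
and the right-hand side has order $N\rho_N$ in all three regimes.
\end{remark}

\section{Discussion and comparison to known results}\label{sec:disc}

\subsection{Multiscale martingale decompositions}

The proof of \citet{BCZ} has four parts. It constructs a tree-like order on the
lattice and shows that the order is compatible with the dyadic projections. It applies
a martingale inequality at each scale to the sites far from all cell boundaries. It
compresses the remaining sites, the frame, into smaller rectangles and checks that
$\WD(p)$ survives the compression. Finally it runs an induction over rectangles. The
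summability condition on $\bmd$ is what keeps the frame small.

The difficulty there is that one grid has to serve all sites, so that some sites are
badly placed in it. The induction below examines one site at a time and uses
neighborhoods built around that site. No site is badly placed, and none of the four
parts is needed. What we retain from \citet{PU}, \citet{PUW} and \citet{BCZ} is the
grouping of distances into dyadic scales.

\subsection{Projective criteria}

Singling out the last site, and telescoping according to the distance from it, is a
familiar device; see \citet{Rio00} for sequences and \citet{Ded01} for fields in
lexicographic order. In those works the variables at a given distance are estimated
one by one, which leads here to a series of the type $\sum_rr^{d-1}\varphi_p(r)$. In
our proof the induction hypothesis charges a neighborhood only the square root of its
cardinality. This is why the critical exponent is $d/2$ rather than $d$. We order the
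sites by coordinate sum because the relevant neighborhoods of the last site then have
bounded diameter (Lemma~\ref{lem:geom}).

\subsection{Convexity and counting inequalities}

Lemma~\ref{lem:conv} is the commutative case of Theorem~1 of \citet{RX}. We prove it
by the second-derivative argument that goes back to \citet{BCL}. It is the counterpart
for $q\leq2$ of the martingale inequality of \citet{Rio09}, on which the proof of
\citet{BCZ} relies. It concerns one variable and one $\sigma$-algebra, and for $p=2$
it is Pythagoras' theorem.

Proposition~\ref{prop:count} is a weak-type Bessel inequality. It is modelled on the
lemma of \citet{Chang}, which bounds the number of independent characters that
correlate with a given density. The entropy proofs of that lemma by \citet{IMR} and
\citet{HL} are close in spirit, with Pinsker's inequality playing the role of
Lemma~\ref{lem:conv} in the latter. The passages from a weak-type bound to a sum, and
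from moments to a Laplace transform, are standard. The contribution of this note is
the induction that proves the counting inequality under $\WD(p)$.

\section{Proof of main result}\label{sec:proof}

Centering does not change the $\sigma$-algebras $\cM_{t,r}$, so we assume $\E X_t=0$.
We also assume $M_p>0$, since otherwise $S_\cR=0$. Set
\[
r_0:=0,\qquad r_k:=\delta_{k-1}+1\quad(1\leq k\leq m+1),\qquad
v_k:=|\cC_k\cap\cR|=\prod_{i=1}^d\min(2^k,N_i).
\]
Note that $v_0=1$ and $v_{m+1}=|\cR|$. For $p<\infty$, let $q:=p/(p-1)\in(1,2]$ and
\[
K:=\sqrt{p-1}\;M_p\sum_{k=0}^{m+1}\varphi_p(r_k)\sqrt{v_k}.
\]
The term $k=0$ of this sum equals $1$. Thus $K>0$ and
$2K\sqrt{|\cR|}\leq\sqrt{p-1}\,\Psi_p(\bmd,\cR)$.

\subsection{Reduction to a counting inequality}

The theorem follows from the next statement, proved in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
Let $p<\infty$, $A\subseteq\cR$, $\lambda\geq0$ and $Z\in L^q$. If
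$|\E[ZX_u]|\geq\lambda K$ for every $u\in A$, then $\|Z\|_q^2\geq\lambda^2|A|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p<\infty$ and $\|Z\|_q\leq1$. List the numbers $|\E[ZX_u]|$, $u\in\cR$, as
$c_1\geq c_2\geq\cdots$. Proposition~\ref{prop:count}, applied to the first $j$ sites
of the list with $\lambda=c_j/K$, gives $c_j\leq K/\sqrt j$. Hence
\[
\E[ZS_\cR]\leq\sum_{j=1}^{|\cR|}\frac K{\sqrt j}\leq2K\sqrt{|\cR|}
\leq\sqrt{p-1}\,\Psi_p(\bmd,\cR).
\]
Taking the supremum over $Z$ proves the first claim.

Let $p=\infty$ and $\Psi:=\Psi_\infty(\bmd,\cR)$. For each $j\geq1$, condition
$\WD(2j)$ holds with $M_\infty$ and $\varphi_\infty$, so the first claim gives
$\E S_\cR^{2j}\leq(2j)^j\Psi^{2j}$. We have $e^x\leq x+2\cosh x-1$, because
$e^{-x}\geq1-x$. We also have $(2j)!/j!=(j+1)\cdots(2j)\geq2j^j$. Since $\E S_\cR=0$,
\[
\E e^{\theta S_\cR}
\leq1+2\sum_{j\geq1}\frac{(2j)^j(\theta\Psi)^{2j}}{(2j)!}
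\leq\sum_{j\geq0}\frac{(2\theta^2\Psi^2)^j}{j!}=e^{2\theta^2\Psi^2}.
\]
This means that $\|S_\cR\|_{\SG}\leq2\Psi$.
\end{proof}

\subsection{Proof of the counting inequality}\label{sec:count}

We need one fact about $L^q$ and one about the lattice.

\begin{lemma}[\citealp{RX}]\label{lem:conv}
Let $Z\in L^q$, let $\cG$ be a sub-$\sigma$-algebra, and put $U=\E[Z\mid\cG]$. Then
\[
\|Z-U\|_q^2\leq(p-1)\bigl(\|Z\|_q^2-\|U\|_q^2\bigr).
\]
\end{lemma}

\begin{proof}
By density we may take $Z$ bounded. For $\eta>0$, the function
$h(x)=(x^2+\eta)^{q/2}$ satisfies
\[
h''(x)=q(x^2+\eta)^{q/2-2}\bigl((q-1)x^2+\eta\bigr)\geq q(q-1)\,h(x)^{1-2/q}.
\]
Put $V=Z-U$, $H_s=h(U+sV)$ and $g(s)=(\E H_s)^{2/q}$. Then $g'(0)=0$, because
$\E[h'(U)V]=0$. Since $2/q\geq1$,
\begin{align*}
g''(s)&\geq\tfrac2q\,(\E H_s)^{2/q-1}\,\E\bigl[h''(U+sV)V^2\bigr]\\
&\geq2(q-1)\,(\E H_s)^{2/q-1}\,\E\bigl[H_s^{1-2/q}V^2\bigr]
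\;\geq\;2(q-1)\|V\|_q^2 .
\end{align*}
The last step is H\"older's inequality applied to
$|V|^q=(H_s^{1-2/q}V^2)^{q/2}H_s^{1-q/2}$. Thus $g(1)-g(0)\geq(q-1)\|V\|_q^2$. Let
$\eta\to0$ and use $q-1=1/(p-1)$.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $A\subseteq\cR$ be nonempty, and let $t\in A$ maximize $t_1+\dots+t_d$ over $A$.
Put
\[
A_k:=\{u\in A:\ \max_i(t_i-u_i)\geq r_k\}\quad(0\leq k\leq m+1),
\qquad A_{m+2}:=\emptyset .
\]
Then $A=A_0\supsetneq A_1\supseteq\dots\supseteq A_{m+2}$, and
$|A\setminus A_{k+1}|\leq v_k$ for $0\leq k\leq m+1$.
\end{lemma}

\begin{proof}
Every $u\in A$ satisfies $\sum_i(t_i-u_i)\geq0$, so $A_0=A$. The sets decrease because
$(r_k)$ is nondecreasing, and $t\notin A_1$. For $k=m+1$ the bound is $|A|\leq|\cR|$.

Let $k\leq m$ and $u\in A\setminus A_{k+1}$. Then $t_j-u_j\leq\delta_k$ for every $j$,
and so, for every $i$,
\[
-\delta_k\leq u_i-t_i\leq\sum_{j\neq i}(t_j-u_j)\leq(d-1)\delta_k .
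\]
Hence $u_i$ can take at most $\min(d\delta_k+1,N_i)\leq\min(2^k,N_i)$ values, by
\eqref{eq:delta} and $\delta_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We use induction on $|A|$, for all $Z$ simultaneously. The case $A=\emptyset$ is
trivial. Let $A\neq\emptyset$, and suppose for a contradiction that
$\|Z\|_q^2<\lambda^2|A|$. Take $t$ and $(A_k)$ from Lemma~\ref{lem:geom}, and put
\[
Z_k:=\E\bigl[Z\mid\sigma(X_u:u\in A_k)\bigr],\qquad0\leq k\leq m+2 .
\]

Fix $0\leq k\leq m+1$. For $u\in A_{k+1}$ we have $\E[Z_{k+1}X_u]=\E[ZX_u]$. Since
$A_{k+1}$ is a proper subset of $A$, the induction hypothesis gives
$\|Z_{k+1}\|_q^2\geq\lambda^2|A_{k+1}|$. On the other hand,
$\|Z_k\|_q^2\leq\|Z\|_q^2<\lambda^2|A|$. As $Z_{k+1}$ is a conditional expectation of
$Z_k$, Lemmas~\ref{lem:conv} and~\ref{lem:geom} yield
\begin{equation}\label{eq:incr}
\|Z_k-Z_{k+1}\|_q^2<(p-1)\lambda^2\,|A\setminus A_{k+1}|\leq(p-1)\lambda^2v_k .
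\end{equation}

The variable $Z_k-Z_{k+1}$ is $\cM_{t,r_k}$-measurable, by the definition of $A_k$.
Moreover $\E[Z_0X_t]=\E[ZX_t]$ because $t\in A_0$, and $\E[Z_{m+2}X_t]=0$ because
$Z_{m+2}$ is constant. Telescoping, and then using H\"older's inequality,
\eqref{eq:wd} and \eqref{eq:incr}, we obtain
\begin{align*}
\lambda K\leq|\E[ZX_t]|
&=\Bigl|\sum_{k=0}^{m+1}
\E\bigl[(Z_k-Z_{k+1})\,\E[X_t\mid\cM_{t,r_k}]\bigr]\Bigr|\\
&\leq\sum_{k=0}^{m+1}M_p\varphi_p(r_k)\,\|Z_k-Z_{k+1}\|_q\\
&<\lambda\sqrt{p-1}\;M_p\sum_{k=0}^{m+1}\varphi_p(r_k)\sqrt{v_k}=\lambda K .
\end{align*}
The last inequality is strict because $M_p\varphi_p(r_0)>0$. This contradiction
completes the induction.
\end{proof}

\end{document}
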